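# Resonant averaging for the damped/driven NLS equation: the optimal rate, for all time, beyond the energy-critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuksin and Maiocchi proved that, as $\nu\to0$, the weakly nonlinear damped/driven NLS equation on a torus is described by a resonant effective equation. Their result has no rate, and its long-time versions assume ergodic properties of the effective equation. We prove that the effective equation is well posed and mixing up to and including its own critical exponent. Below that exponent, and under a mild lower bound on the noise, we prove that the averaging error is $O(\nu)$ uniformly in time, and that the distance between the stationary measures is exactly of order $\nu$. The range includes energy-critical and energy-supercritical nonlinearities.

## 1. Introduction

### 1.1 Setting

Give $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ normalised Lebesgue measure. We regard $H^m=H^m(\mathbb T^d;\mathbb C)$ as a real Hilbert space, with $\langle u,v\rangle_m=\operatorname{Re}\sum_k(1+|k|^2)^mu_k\bar v_k$ and norm $\|\cdot\|_m$. In slow time, the equation studied in [KM] is

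$$du=\big(i\nu^{-1}\Delta u-Au+F(u)\big)dt+dW,\qquad F(u)=-i\rho|u|^{2q}u. \tag{1}$$

Here $q\in\mathbb N$, $\rho>0$, $0<\nu\le1$, and $W=\sum_kb_k\beta_k(t)e^{ik\cdot x}$, with real $b_k$ and independent standard complex Brownian motions $\beta_k$. We take $A=f(-\Delta)$, where $f(\lambda)\asymp(1+\lambda)^\kappa$ on $[0,\infty)$ and $\kappa\ge1$. The basic example is $A=1-\Delta$.

Fix $s>d/2$ with $s\ge\kappa$, write $\|\cdot\|=\|\cdot\|_s$, and assume $B_s:=\sum_k(1+|k|^2)^sb_k^2<\infty$.

Let $S_\theta=e^{i\theta\Delta}$ and $F_\theta(u)=S_{-\theta}F(S_\theta u)$. The *effective equation* is

$$dv=\big(-Av+R(v)\big)dt+dW,\qquad R=\frac1{2\pi}\int_0^{2\pi}F_\theta\,d\theta. \tag{2}$$

We compare laws using $\mathsf d(\mu,\mu')=\inf\mathbf E\min(1,\|X-X'\|)$, where the infimum is over couplings. For measures on $H^s$, Kantorovich duality gives $\mathsf d(\mu,\mu')=\sup_{g\in\mathcal G}|\mu(g)-\mu'(g)|$, where $\mathcal G$ is the set of 1-Lipschitz functions $H^s\to[0,1]$. Thus $\mathsf d$ is equivalent to the dual-Lipschitz distance.

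### 1.2 Previous results

Kuksin and Maiocchi [KM] proved that $S_{-t/\nu}u(t)$ converges in law to $v(t)$ on bounded time intervals. They assume Sobolev bounds uniform in $\nu$, which they state for the energy-subcritical range $q(d-2)<2$, remarking that stronger damping allows more. They also proved that the stationary measures converge *if* (2) has a unique stationary measure.

They obtained uniqueness and mixing for $q=1$, when $d\le3$ or $\kappa$ is large. They conjectured well-posedness and mixing for $q=1$, $A=1-\Delta$ in every dimension, and noted that mixing for $q\ge2$ was unknown in any dimension.

Huang, Kuksin and Maiocchi [HKM] extended the averaging theorem to equations with potentials. The strongest long-time result I know is that of Huang and Kuksin [HK]. Assuming uniform Sobolev bounds and mixing of (2), they prove convergence uniformly in $t\ge0$. Their theorem has no rate and uses a norm weaker than that of the data. Their example with a purely Hamiltonian nonlinearity is again the cubic equation with large $\kappa$.

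### 1.3 New results

Put $\ell=2$ if $f$ is affine, and $\ell=\kappa$ otherwise. Our conditions on the exponents are

$$\textbf{(H1)}\quad q(d-2)\le2\kappa+2,\qquad\qquad\textbf{(H2)}\quad q(d-2\ell)<2\kappa.$$

We call the problem *subcritical* if (H1) is strict, and *critical* if equality holds. The condition $q(d-2)<2$ implies both subcriticality and (H2). If $f$ is affine or $\kappa\ge2$, subcriticality implies (H2).

Our conditions on the noise are

$$\textbf{(N1)}\quad b_k\ne0\ \text{ for }|k|\le N_0,\qquad\qquad\textbf{(N2)}\quad |b_k|\ge c\exp(-|k|^{\delta_0})\ \text{ for all }k.$$

The number $N_0\ge1$ depends only on $d,q,\rho,f,s$ and an upper bound for $B_s$. The exponent $\delta_0>0$ depends only on $d,q,\kappa,\ell,s$. Both are fixed in Section 5, and $c>0$ is arbitrary. Condition (N2) implies (N1). It allows every polynomial decay rate with $B_s<\infty$, and also some $C^\infty$ noises.

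**Theorem 1.** *Under (H1), equation (2) is globally well posed in $H^s$. If (N1) also holds, it has a unique stationary measure $\mu^0$, and $\mathsf d(\operatorname{Law}v(t),\mu^0)\to0$ uniformly for $v(0)$ in bounded sets. In the subcritical case under (N2), this convergence is exponential.*

We do not assume that (1) is globally well posed. Let $\Pi_N$ project onto the modes $|k|\le N$, and let $u_N$ be the Galerkin approximation of (1) with $u_N(0)=\Pi_Nu_0$, where $u_0\in H^s$.

- We write $\mu^\nu_t$ for any weak limit point of $\operatorname{Law}u_N(t)$, as measures on $H^{-1}$. Limit points exist because $\mathbf E\|u_N(t)\|_0^2$ is bounded. If (1) has a global $H^s$-solution, as assumed in [KM] and [HK], then $\mu_t^\nu$ is simply its law. In the definition of $\mathsf d$ we set $\|u\|=\infty$ off $H^s$.
- A *stationary law* $\mu^\nu$ is either the marginal of a stationary solution of (1) continuous in $H^s$, or a weak limit point on $H^s$ of Galerkin stationary measures. The latter exist by Proposition 6.

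Let $v$ solve (2) with $v(0)=u_0$, and define

$$\operatorname{Err}(\nu,r_0)=\sup\ \mathsf d\big(\mu^\nu_t,\operatorname{Law}S_{t/\nu}v(t)\big).$$

The supremum is over all $t\ge0$, all $\|u_0\|\le r_0$ and all limit points.

**Theorem 2.** *Assume (H1), (H2) and (N1). The following statements hold uniformly over stationary laws $\mu^\nu$.*

*(a) $\operatorname{Err}(\nu,r_0)\to0$ and $\mathsf d(\mu^\nu,\mu^0)\to0$ as $\nu\to0$.*

*(b) In the subcritical case under (N2),*
$$\operatorname{Err}(\nu,r_0)\le C_{r_0}\nu,\qquad \mathsf d(\mu^\nu,\mu^0)\le C\nu.$$

*(c) In the subcritical case, $\mathsf d(\mu^\nu,\mu^0)\ge c\nu$ for some $c>0$ and all small $\nu$.*

For $A=1-\Delta$ the comparison is as follows.

| | [KM], [HK] | This paper |
|---|---|---|
| Well-posedness of (2) | $q(d-2)<2$ | $q(d-2)\le4$ |
| Mixing of (2) | $q=1$, $d\le3$ | $q(d-2)\le4$ |
| Unconditional convergence for all time and of stationary laws | $q=1$, $d\le3$ | $q(d-2)\le4$, $(d,q)\ne(6,1)$ |
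| Rate | none | $\nu$, optimal, for $q(d-2)<4$ under (N2) |

In particular, Theorem 1 gives mixing for every $q$ in dimensions one and two, and proves the conjecture of [KM] for $d=4,5,6$. We do not settle that conjecture for $d\ge7$, and we treat only functions $f$ of power growth.

### 1.4 Method

Gronwall's inequality does not give (b), since it produces factors such as $\exp(C\int\|u\|^{2q})$, which need not be integrable. We remove this growth with a feedback control acting on a state-dependent number of modes. Its Girsanov cost is $O(\nu^2)$.

The larger range of exponents comes from Strichartz estimates for $R$. We transfer the resulting bounds to (1) by combining a truncated normal-form Lyapunov function with an estimate of Foias–Guillopé–Temam type [FGT].

The normal form is the classical Krylov–Bogolyubov substitution. The link between resonant Hamiltonians and Strichartz norms appears in [FGH]. Coupling by feedback and Girsanov's theorem is standard; see [KS, BKS]. The contraction argument in Section 5 adapts ideas of Hairer and Mattingly [HM1, HM2].

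## 2. Preliminaries

Write $y_m=1+\|u\|_m^2$ and $y=y_s$. Constants $C,c$ and exponents $M$ may change from line to line, but never depend on $N$ or $\nu$. We may assume that $\nu$ is small. Fix a smooth nonincreasing function $\chi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

**Conservation and symmetry.** We have

$$\langle R(v),v\rangle_0=\langle R(v),v\rangle_1=0. \tag{3}$$

Indeed, $\langle F_\theta(v),v\rangle_0=0$, while $\langle F_\theta(v),-\Delta v\rangle_0=-\frac{\rho}{2q+2}\partial_\theta\int|S_\theta v|^{2q+2}dx$ has mean zero in $\theta$.

The map $R$ commutes with $S_\theta$, and the law of the noise is invariant under rotations of the modes. Hence (2) is $S_\theta$-invariant in law, and the process $S_{t/\nu}v(t)$ has the law of the solution of

$$d\hat v=\big(i\nu^{-1}\Delta\hat v-A\hat v+R(\hat v)\big)dt+dW. \tag{4}$$

**Normal form.** Let $\Phi=\frac1{2\pi}\int_0^{2\pi}(\pi-\theta)F_\theta\,d\theta$. Since $\partial_\theta F_\theta(u)=DF_\theta(u)[i\Delta u]-i\Delta F_\theta(u)$, integration by parts gives

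$$D\Phi(u)[i\Delta u]-i\Delta\Phi(u)=R(u)-F(u). \tag{5}$$

The maps $F,R,\Phi$ are continuous homogeneous polynomials of degree $2q+1$ on the algebra $H^s$. As $0\le s-\kappa\le s$, the usual product estimates also give

$$\|\Phi(u)\|_{s+\kappa}\le C\|u\|^{2q}\|u\|_{s+\kappa},\qquad\|D\Phi(u)\xi\|_{s-\kappa}\le C\|u\|^{2q}\|\xi\|_{s-\kappa}. \tag{6}$$

**Galerkin systems.** The nonlinearities are Lipschitz on bounded subsets of $H^s$, and the stochastic convolutions are continuous in $H^s$. So (1) and (2) have unique maximal mild solutions, which depend continuously on the data. By Gronwall's inequality, the Galerkin approximations converge to them almost surely in $H^s$, uniformly on compact subintervals of the lifespan.

The Galerkin systems are global and have stationary measures, by the $L^2$ balance. In Sections 3–6 we work on $\Pi_NH^s$ and suppress $\Pi_N$, except when passing to the limit.

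Let $L^0$ be the generator of (2). The generator of (1) is $L^\nu=\nu^{-1}L^S+L^1$, where

$$L^Sg=Dg[i\Delta u],\qquad L^1g=L^0g+Dg[F-R].$$

The second-order term of these generators is bounded by $C\|D^2g\|$. The martingale part of $g(u(t))$ has quadratic variation at most $C\|Dg\|^2dt$.

**Lemma 3.** *Let $X$ have generator $L\in\{L^0,L^\nu\}$. Suppose that $\mathcal V\ge1$ satisfies $L\mathcal V\le C-c\mathcal V$ and $\|D\mathcal V\|\le C\mathcal V^{1-\delta}$, with $0<\delta<1$. For $j>0$, the function $w=\exp(j\mathcal V^\delta)$ satisfies*

$$\mathbf Ew(X_t)\le e^{-t}w(X_0)+C_j,\qquad\mathbf P\Big(\sup_{[t,t+1]}w(X)\ge z\Big)\le\frac{e^{-t}w(X_0)+2C_j}{z}.$$

*Proof.* The derivative of $\mathcal V^\delta$ is bounded. By concavity,
$$Lw\le w\big(j\delta\mathcal V^{\delta-1}(C-c\mathcal V)+Cj^2\big).$$
The bracket tends to $-\infty$ as $\mathcal V\to\infty$, so $Lw\le C_j-w$. Apply Itô's formula, localisation and optional stopping. ∎

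**Change of drift.** Let $B=\operatorname{diag}(b_k)$. Suppose $X$ solves a Galerkin equation and $\tilde X$ solves the same equation, with the same initial law and an additional adapted drift $Bh$. By Girsanov's theorem, the relative entropy of the path law of $\tilde X$ with respect to that of $X$ is at most $\frac12\mathbf E\int_0^T\|h\|_0^2dt$; see [BKS, Appendix A].

For densities $p,\tilde p$, the integral $\int(\sqrt{\tilde p}-\sqrt p)^2$ is at most the relative entropy. Factoring $\tilde p-p$ and applying Cauchy–Schwarz therefore gives, for every bounded measurable path functional $g$,

$$|\mathbf Eg(\tilde X)-\mathbf Eg(X)|^2\le\big(\mathbf Eg(\tilde X)^2+\mathbf Eg(X)^2\big)\ \mathbf E\int_0^T\|h\|_0^2dt. \tag{7}$$

**Two inequalities from harmonic analysis.** The Strichartz estimate of Bourgain–Demeter [BD], in the scale-invariant form of Killip–Vişan [KV] and summed by the Littlewood–Paley inequality, states that

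$$\|S_\theta v\|_{L^p([0,2\pi]\times\mathbb T^d)}\le C\|v\|_{\frac d2-\frac{d+2}p},\qquad\frac{2(d+2)}d<p<\infty. \tag{8}$$

Let $J=(1-\Delta)^{1/2}$ and $m>0$. The fractional Leibniz rule on the torus [BOZ] states that
$$\|J^m(g_1g_2)\|_{L^r}\lesssim\|J^mg_1\|_{L^a}\|g_2\|_{L^b}+\|g_1\|_{L^{a'}}\|J^mg_2\|_{L^{b'}}$$
when all exponents lie in $(1,\infty)$ and $\frac1r=\frac1a+\frac1b=\frac1{a'}+\frac1{b'}$. Iterating it and using Hölder's inequality gives, for $p_0,p_1\in(2,\infty)$,

$$|\langle F(u),u\rangle_m|\le C\|u\|_{L^{p_1}}^{2q}\|J^mu\|_{L^{p_0}}^2\qquad\text{if }\ \frac2{p_0}+\frac{2q}{p_1}=1. \tag{9}$$

## 3. A Lyapunov function for the effective equation

**Lemma 4.** *Assume (H1). There is an integer $n\geq1$ such that, with $Q(v)=y_1^{n-1}\|v\|_{1+\kappa}^2$, for every $\varepsilon>0$,*

$$|\langle R(v),v\rangle_s|\le\varepsilon\|v\|_{s+\kappa}^2+C_\varepsilon Q(v)\|v\|^2, \tag{10}$$

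$$|\langle R(v+\xi)-R(v),\xi\rangle_0|\le\varepsilon\|\xi\|_\kappa^2+C_\varepsilon(1+Q(v))\|\xi\|_0^2\qquad\text{if }\|\xi\|\le1. \tag{11}$$

*In the subcritical case we also have*

$$|\langle R(v),v\rangle_s|\le\varepsilon\|v\|_{s+\kappa}^2+C_\varepsilon y_1^n. \tag{12}$$

*Proof.* Put $l=\max(1,\frac d2-\frac3{2q})$. Condition (H1) says that $q(l-1)\le\kappa-\frac12$, with strict inequality in the subcritical case. There are exponents as in (9) for which the space-time norms satisfy

$$\|S_\theta v\|_{L^{p_0}}\le C\|v\|_{1/2},\qquad\|S_\theta v\|_{L^{p_1}}\le C\|v\|_l.$$

If $q(d-2)<2$, take $p_0=3$, $p_1=6q$ and use Sobolev embedding. Otherwise $d\ge3$ and $qd\ge4$, and (8) applies with $p_0=\frac{2(d+2)}{d-1}$ and $p_1=\frac{2q(d+2)}3$.

Apply (9) to $S_\theta v$ and average in $\theta$. This gives

$$|\langle R(v),v\rangle_s|\le C\|v\|_l^{2q}\|v\|_{s+1/2}^2. \tag{13}$$

If $\|\xi\|\le1$, then $|S_\theta\xi|\le C$. The left side of (11) is therefore at most

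$$C\iint(1+|S_\theta v|^{2q})|S_\theta\xi|^2\,dx\,d\theta\le C\|\xi\|_0^2+C\|v\|_l^{2q}\|\xi\|_{1/2}^2.$$

Let $\gamma=2q\kappa/(\kappa-\frac12)>2$. Interpolation and Young's inequality give

$$\|v\|_l^{2q}\|\xi\|_{m+1/2}^2\le\varepsilon\|\xi\|_{m+\kappa}^2+C_\varepsilon\|v\|_l^\gamma\|\xi\|_m^2.$$

Since $l\le1+2\kappa/\gamma$, we have $\|v\|_l^\gamma\le\|v\|_1^{\gamma-2}\|v\|_{1+\kappa}^2\le Q(v)$ for large $n$. This proves (10) and (11).

For (12), interpolate both norms in (13) between $H^1$ and $H^{s+\kappa}$. The total power of $\|v\|_{s+\kappa}$ is $\frac{2q(l-1)+2s-1}{s+\kappa-1}<2$, so Young's inequality applies. ∎

From now on, $\phi(y)=y$ in the subcritical case and $\phi(y)=\log y$ in the critical case.

**Lemma 5.** *Assume (H1). For a large constant $C_*\ge1$, the $S_\theta$-invariant function $V=\phi(y)+C_*y_1^n$ satisfies*

$$L^0V\le C-c\big(V+Q+y_{s+\kappa}/y\big),\qquad\|DV\|\le CV^{1-\frac1{2n}},\qquad V\le Cy^n.$$

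*Proof.* The last two bounds are immediate. By (3) and $Q\ge y_1^n-y_1^{n-1}$,

$$L^0y_1^n\le-cQ+Cy_1^{n-1}\le C-c'(Q+y_1^n).$$

In the subcritical case, (12) gives $L^0y\le-cy_{s+\kappa}+Cy_1^n$.

In the critical case, (10) and concavity give $L^0\log y\le-cy_{s+\kappa}/y+C(1+Q)$. Also, the interpolation inequality $y\le(y_{s+\kappa}/y)^{s/\kappa}y_0$ gives $\log y\le C(y_{s+\kappa}/y+y_1)$.

In either case it suffices to take $C_*$ large. ∎

## 4. Uniform bounds for the original equation

**Proposition 6.** *Assume (H1) and (H2). There are $\alpha,\delta_1>0$ such that, for small $\nu$, all $t\ge0$, $\|u_0\|\le r_0$ and $1\le r\le\nu^{-\alpha}$,*

$$\mathbf P\Big(\sup_{[t,t+1]}\|u_N\|\ge r\Big)\le(C+C_{r_0}e^{-t})\exp\big(-c\,\phi(1+r^2)^{\delta_1}\big). \tag{14}$$

*The exponent $\delta_1$ depends only on $d,q,\kappa,\ell,s$. Moreover, the stationary measures of the Galerkin systems for (1) are tight in $H^s$.*

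*Proof. Step 1: the energy.* If $f$ is not affine, let $\mathcal E=y_0$. If $f$ is affine, let

$$\mathcal E=1+\tfrac12\|u\|_1^2+\frac{\nu\rho}{2q+2}\int|u|^{2q+2}dx.$$

Both functions are conserved by the Hamiltonian part of the Galerkin system. Since $H^s\subset L^\infty\cap H^1$, Hölder's inequality gives $\|D\mathcal E\|\le C\mathcal E^{1-1/(2q+2)}$ and $\|D^2\mathcal E\|\le C\mathcal E^{q/(q+1)}$. Using $\langle-\Delta u,|u|^{2q}u\rangle_0\ge0$ in the affine case, we obtain in both cases

$$L^\nu\mathcal E\le C-c\mathcal E-cy_\ell.$$

*Step 2: a weak bound valid everywhere.* In (9), take $p_1=2d/(d-2\ell)$ if $\ell<d/2$, and take $p_1$ large otherwise. By (H2) and $\kappa\le\ell$, the number $\kappa'=dq/p_1$ is less than $\min(\kappa,d/2)$. Sobolev embedding gives

$$|\langle F(u),u\rangle_m|\le C\|u\|_\ell^{2q}\|u\|_{m+\kappa'}^2.$$

For $\ell\le m\le s$, interpolation then yields $L^\nu y_m\le-cy_{m+\kappa}+Cy_m^{M+1}$ for some fixed $M\ge1$. By concavity,

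$$L^\nu(1-y_m^{-M})\le C-c\,y_{m+\kappa}y_m^{-M-1}.$$

Let $m$ run over the elements of $\{\ell,\ell+\kappa,\ell+2\kappa,\dots\}$ not exceeding $s$, and let $s'$ be the first element exceeding $s$. Put

$$Z=\mathcal E+\sum_m(1-y_m^{-M}),\qquad\Sigma=y_\ell+\sum_my_{m+\kappa}y_m^{-M-1}.$$

We have $y_\ell\le\Sigma$ and $y_{m+\kappa}\le\Sigma y_m^{M+1}$. By induction, $y_{s'}^{\vartheta_0}\le\Sigma$ for some $\vartheta_0\in(0,\frac12]$. Hence

$$L^\nu Z\le C-cZ-cy_{s'}^{\vartheta_0},\qquad\|DZ\|\le CZ^{1-1/(2q+2)}. \tag{15}$$

It follows that $\int y_{s'}^{\vartheta_0}d\mu\le C$ for every Galerkin stationary measure $\mu$. Since $s'>s$, this proves tightness.

*Step 3: a strong bound in a large ball.* Let $\Theta=DV[\Phi]$ and $V^\nu=V+\nu\Theta$. Invariance of $V$ gives $\Theta(S_\theta u)=DV(u)[S_{-\theta}\Phi(S_\theta u)]$. By (5), $L^S\Theta=DV[R-F]$, and therefore

$$L^\nu V^\nu=L^0V+\nu L^1\Theta.$$

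The function $\Theta$ and its first two derivatives are bounded by $Cy^M$. The remaining term $D\Theta[Au]$ is a sum of polynomially bounded factors multiplied by
$$\langle Au,u\rangle_m,\qquad\langle Au,\Phi\rangle_m,\qquad\text{or}\qquad\langle u,D\Phi[Au]\rangle_m,\qquad m\in\{1,s\}.$$
By (6), it follows that $|L^1\Theta|\le Cy^My_{s+\kappa}$.

Choose $\alpha$ small. For small $\nu$, Lemma 5 absorbs this error on the ball $\|u\|\le\nu^{-\alpha}$. On that ball we then have

$$L^\nu V^\nu\le C,\qquad|V^\nu-V|\le\tfrac12,\qquad\|DV^\nu\|\le CV^{1-\frac1{2n}},\qquad\nu\|\Phi\|<1. \tag{16}$$

*Step 4: combining the bounds.* Let $\Lambda=\phi(1+\nu^{-2\alpha})$ and $\vartheta=\vartheta_0/n$. Define

$$\chi(z)=\int_0^z\vartheta\tau^{\vartheta-1}\chi_0(4\tau/\Lambda)\,d\tau.$$

This function is concave and nondecreasing. It equals $z^\vartheta$ for $z\le\Lambda/4$ and is constant for $z\ge\Lambda/2$.

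Set $\tilde V=\chi(V^\nu)$ in the ball and $\tilde V=\chi(\Lambda)$ outside it. This function is smooth, since $V^\nu>\Lambda/2$ near the boundary. By concavity and (16),

$$L^\nu\tilde V\le C,\qquad\|D\tilde V\|\le C,\qquad\tilde V\le(2V)^\vartheta\le Cy^{\vartheta_0}.$$

Together with (15), this shows that $\mathcal V=Z+\tilde V$ satisfies the hypotheses of Lemma 3 with $\delta=1/(2q+2)$.

If $\|u\|\ge r$ and $r\le\nu^{-\alpha}$, then $\mathcal V(u)\ge(\phi(1+r^2)/4)^\vartheta$. Also $\mathcal V(\Pi_Nu_0)\le C_{r_0}$. Lemma 3 now gives (14) with $\delta_1=\vartheta/(2q+2)$. ∎

## 5. Mixing of the effective equation

Assume (H1). Fix $0<\delta\le1/(2n)$. When (H2) holds, require also $n\delta<\delta_1$. Set

$$w=\exp(V^\delta),\qquad\delta_0=\delta/q.$$

Let $P_t$ be the Galerkin semigroup of (2), and let $\mu_N^0$ be a stationary measure for it. Lemmas 3 and 5 give, for some $C_0\ge1$,

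$$P_tw^j\le e^{-t}w^j+C_0\quad(j=1,2),\qquad\mu_N^0(w)\le C_0. \tag{17}$$

Since $V^\delta$ is Lipschitz, we also have $w(x')\le Cw(x)$ whenever $\|x-x'\|\le1$.

For bounded measurable $g$ and $0<a\le1$, put

$$[g]_a=\sup_{x,x'}\frac{|g(x)-g(x')|}{1+aw(x)+aw(x')}.$$

Let $\operatorname{osc}_\varepsilon g$ be the oscillation of $g$ on $\{\|x\|\le\varepsilon\}$.

**Lemma 7.** *For every $\varepsilon>0$ and every sufficiently large $T$, there are $p,a\in(0,1]$, independent of $N$, such that*

$$[P_Tg]_a\le(1-p/3)[g]_a+p\operatorname{osc}_\varepsilon g.$$

*Proof.* Consider first the equation without noise, with data in the bounded set $\{w\le8C_0\}$. By (3), $\int_0^\infty Q(v)dt\le C$. By (10), $\frac d{dt}\|v\|^2\le(-c+CQ)\|v\|^2$. Hence $\|v(t)\|\le Ce^{-ct}$. Take $T\ge2$ so large that this is at most $\varepsilon/2$ at time $T$.

The stochastic convolution is a centred Gaussian variable in $C([0,T];H^s)$. It therefore lies in any ball around zero with positive probability, and $\Pi_N$ does not increase its norm. Gronwall's inequality now gives $p>0$, independent of $N$, such that

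$$P_T\big(x,\{\|\cdot\|\le\varepsilon\}\big)\ge\sqrt p\qquad\text{if }w(x)\le8C_0.$$

Put $a=p/(4C_0)$ and $z=w(x)+w(x')$. By (17), $P_Tw(x)+P_Tw(x')\le z/4+2C_0$.

If $z\ge8C_0$, then $az\ge2p$, and so

$$|P_Tg(x)-P_Tg(x')|\le[g]_a(1+az/2)\le(1-p/3)[g]_a(1+az).$$

If $z<8C_0$, the product of the two transition laws has a part of mass $p$ supported on pairs in the $\varepsilon$-ball. Thus

$$|P_Tg(x)-P_Tg(x')|\le p\operatorname{osc}_\varepsilon g+[g]_a(1-p+2aC_0+az/4).$$

The last bracket is at most $(1-p/2)(1+az)$. ∎

For feedback we use the finite-rank Fourier multiplier

$$K_\lambda=(\lambda-A/2)_+,\qquad\text{which satisfies}\qquad A+K_\lambda\ge A/2+\lambda.$$

**Lemma 8.** *For a suitable $N_0$, condition (N1) implies*

$$\omega(\varepsilon):=\sup_{N,\ t\ge0,\ g\in\mathcal G}\operatorname{osc}_\varepsilon P_tg\longrightarrow0\qquad\text{as }\varepsilon\to0.$$

*Proof.* Let $v$ start from zero. By Lemma 5,

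$$\log y(v(t))+c\int_0^tQ(v)\,dt'\le C(1+t)+\mathcal M_t,$$

where $\mathcal M$ is a martingale. By (17), $\mathbf E\mathcal M_t^2\le Ct$. For $r\ge1$, let $\sigma=\inf\{t:\mathcal M_t\ge t+r\}$. Doob's inequality gives

$$\mathbf P(\sigma<\infty)\le\sum_{j\ge0}\mathbf P\Big(\sup_{t\le2^jr}\mathcal M_t\ge2^{j-1}r\Big)\le C/r.$$

Let $\|x\|\le\varepsilon$. Let $\tilde v$ solve (2) from $x$ with the additional drift $-\mathbf 1_{t<\sigma}K_\lambda\xi$, where $\xi=\tilde v-v$. While $t\le\sigma$ and $\|\xi\|\le1$, estimate (11) and interpolation give

$$\frac d{dt}\|\xi\|_0^2\le\big(-2\lambda+C+CQ(v)\big)\|\xi\|_0^2,$$

$$\frac d{dt}\|\xi\|^2\le-c\|\xi\|_{s+\kappa}^2+Cy(v)^q\|\xi\|^2\le Cy(v)^M\|\xi\|_0^2.$$

The first inequality implies

$$y(v(t))^M\|\xi(t)\|_0^2\le\varepsilon^2\exp\big(-2\lambda t+C_1(1+t+r)\big),$$

where $C_1$ is independent of $\lambda$ and $r$, and depends on the noise only through a bound for $B_s$.

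Take $2\lambda=C_1+1$, and choose $N_0\ge1$ so that $K_\lambda$ vanishes on the modes $|k|>N_0$. Integrating the second inequality gives $\|\xi\|\le C_r\varepsilon$. For small $\varepsilon$ this is less than $1$, so the estimates hold up to time $\sigma$.

By (N1), we also have $\int_0^\sigma\|B^{-1}K_\lambda\xi\|_0^2dt\le C_r\varepsilon^2$. Hence (7) gives

$$|P_tg(x)-P_tg(0)|\le C_r\varepsilon+C/r.$$

Let $\varepsilon\to0$ and then $r\to\infty$. ∎

For quantitative estimates, the strength of the feedback will depend on the state. Choose $\lambda(r)=C(1+r)^{2q}$, with $C$ so large that

$$\lambda(\|x\|)\ge1+\sup_{\|x'-x\|\le2}\|DR(x')\|. \tag{18}$$

When all $b_k\neq0$, let $\Psi(r)$ be the operator norm of $B^{-1}K_{\lambda(r)}$ on $L^2$. It is nondecreasing in $r$. The multiplier $K_{\lambda(r)}$ involves only modes $|k|\le C(1+r)^q$, so (N2) gives

$$\Psi(r)\le C(1+r)^{2q}e^{C(1+r)^\delta}\le Ce^{r^{2\delta}}. \tag{19}$$

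In the subcritical case, it follows that $\Psi(\|x\|)\le Cw(x)$.

**Proposition 9.** *(a) Under (N1), there is a function $\eta(t)\downarrow0$, independent of $N$, such that*
$$|P_tg(x)-\mu_N^0(g)|\le\eta(t)w(x),\qquad g\in\mathcal G.$$

*(b) In the subcritical case under (N2), one can take $\eta(t)=Ce^{-ct}$. Moreover,*
$$|P_tg(x)-P_tg(x')|\le Ce^{-ct}w(x)^2\|x-x'\|\qquad\text{if }g\in\mathcal G,\ \|x-x'\|\le1.$$

*Proof.* (a) Iterating Lemma 7 gives

$$[P_tg]_1\le[P_tg]_a\le(1-p/3)^{\lfloor t/T\rfloor}+3\omega(\varepsilon).$$

By Lemma 8, $[P_tg]_1\to0$ uniformly in $N$ and $g\in\mathcal G$. Integrate in $x'$ against $\mu_N^0$ and use (17).

(b) Define
$$\operatorname{lip}g=\sup_{0<\|x-x'\|\le1}\frac{|g(x)-g(x')|}{w(x)^2\|x-x'\|}.$$
Let $\|x-x'\|\le1$ and let $v$ start from $x$. Let $\tilde v$ start from $x'$, with the additional drift $Bh=-K_{\lambda(\|v\|)}(\tilde v-v)$. By (18),
$$\|\tilde v(t)-v(t)\|\le e^{-t}\|x-x'\|.$$
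By (17) and (19),
$$\mathbf E\int_0^\infty\|h\|_0^2dt\le Cw(x)^2\|x-x'\|^2.$$

For bounded $g$, the first bound gives
$$\mathbf E|g(v(t))-g(\tilde v(t))|\le Ce^{-t}w(x)^2\|x-x'\|\operatorname{lip}g.$$
Next, $|g-g(0)|\le C[g]_aw$ and $w(\tilde v)\le Cw(v)$. Applying (7) to $g-g(0)$ gives
$$|\mathbf Eg(\tilde v(t))-P_tg(x')|\le C[g]_aw(x)^2\|x-x'\|.$$
Hence, with $C_2\ge1$ independent of $a$ and $t$,

$$\operatorname{lip}P_tg\le C_2e^{-t}\operatorname{lip}g+C_2[g]_a. \tag{20}$$

For $\varepsilon\le1$, we have $\operatorname{osc}_\varepsilon g\le C_3\varepsilon\operatorname{lip}g$ with $C_3=2w(0)^2$. Take $\varepsilon=1/(24C_2C_3)$. Then take $T,p,a$ from Lemma 7, with $C_2e^{-T}\le\frac12$. By that lemma and (20), the seminorm

$$\mathcal N(g)=\max\Big([g]_a,\frac{\operatorname{lip}g}{4C_2}\Big)$$

satisfies $\mathcal N(P_Tg)\le(1-p/6)\mathcal N(g)$. For $g\in\mathcal G$ and $t\le T$, (20) gives $\mathcal N(P_tg)\le1$. Therefore $\mathcal N(P_tg)\le Ce^{-ct}$, which proves (b). ∎

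**Proof of Theorem 1.** If the maximal solution of (2) explodes by time $T$, then $\sup_{[0,T]}\|v_N\|\to\infty$. By Lemmas 3 and 5, these suprema are bounded in probability uniformly in $N$. So explosion has probability zero.

Proposition 9 gives $\mathsf d(\operatorname{Law}v_N(t),\mu_N^0)\le\eta(t)w(v(0))$. Since $v_N(t)\to v(t)$ for each $t$, the sequence $\mu_N^0$ is Cauchy for the complete metric $\mathsf d$. Its limit $\mu^0$ satisfies

$$\mathsf d(\operatorname{Law}v(t),\mu^0)\le\eta(t)w(v(0)).$$

By the Feller property, $\mu^0$ is stationary, and the last bound shows that it is unique. ∎

By uniqueness, $\mu_N^0$ and $\mu^0$ are $S_\theta$-invariant. Consequently Proposition 9 and (17) also hold for the Galerkin semigroup $\hat P_tg=P_t(g\circ S_{t/\nu})$ of (4). Moreover $\mu^0(w)\le C_0$, so in the subcritical case $\mu^0$ has all polynomial moments.

## 6. The upper bounds

**Lemma 10.** *Let $u$ solve the Galerkin system for (1) on $[0,T]$, with a possibly random initial value. Let $1\le r\le\nu^{-\alpha}$ and $U=1+\min(r,\sup_{[0,T]}\|u\|)$. There are an adapted control $h$ and a random variable $Y\ge0$ with the following property. The solution $\tilde v$ of (4) with additional drift $Bh$ and $\tilde v(0)=u(0)$ satisfies*

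$$\sup_{[0,T]}\|\tilde v-u\|\le Y\qquad\text{on }\ \mathcal O=\Big\{\sup_{[0,T]}\|u\|<r,\ Y<1\Big\}.$$

*One can arrange either of the following:*

*(i) $h=0$ and $\mathbf EY^4\le C_{T,r}\nu^4$;*

*(ii) provided all $b_k\neq0$: $\ \|h(t)\|_0\le\Psi(U)Y$ and $\mathbf EY^4\le C_T\nu^4\,\mathbf EU^M$.*

*The constants can be taken nondecreasing in $T$.*

*Proof.* Let $z=u+\nu\Phi(u)$. Itô's formula and (5) give

$$dz=\big(i\nu^{-1}\Delta z-Az+R(z)+\nu G\big)dt+(I+\nu D\Phi(u))\,dW,$$

where $G=A\Phi(u)+L^1\Phi(u)+\nu^{-1}(R(u)-R(z))$. By (6),

$$\|G\|_{s-\kappa}\le C(1+\|u\|)^M(1+\|u\|_{s+\kappa}).$$

Put $\xi=\tilde v-z$, so that $\xi(0)=-\nu\Phi(u(0))$. Let $\sigma$ be the first time at which $\|u\|\ge r$ or $\|\xi\|\ge1$, capped at $T$. For (ii), take

$$Bh=-\mathbf 1_{t<\sigma}K_{\lambda(\|u\|)}\xi.$$

Before time $\sigma$, both $z$ and $\tilde v$ are within distance $2$ of $u$, by (16). By (18), the feedback and half of the damping absorb $\langle R(\tilde v)-R(z),\xi\rangle_s$. Thus, for $t<\sigma$,

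$$\begin{aligned}d\|\xi\|^2&\le\big(-\langle A\xi,\xi\rangle_s+2\nu\|G\|_{s-\kappa}\|\xi\|_{s+\kappa}+C\nu^2U^M\big)dt+d\mathcal M\\&\le C\nu^2U^M(1+\|u\|_{s+\kappa}^2)\,dt+d\mathcal M,\end{aligned}$$

where $\mathcal M$ is a martingale with $d\langle\mathcal M\rangle\le C\nu^2U^M\|\xi\|^2dt$.

Let $X=\mathbf 1_{\|u(0)\|<r}\sup_{t\le\sigma}\|\xi\|\le1$ and $\mathcal I=\int_0^\sigma\|u\|_{s+\kappa}^2dt$. Then

$$X^2\le C_T\nu^2U^M(1+\mathcal I)+\sup_{t\le\sigma}|\mathcal M_t|.$$

Itô's formula for $\|u\|^2$ gives $c\,\mathcal I\le C_TU^{2q+2}+|\mathcal M'_\sigma|$, for a martingale with $\langle\mathcal M'\rangle_\sigma\le C_TU^2$. By the Burkholder–Davis–Gundy inequality, $\mathbf E\mathcal I^4\le C_T\mathbf EU^M$.

Now square the bound for $X^2$ and use the Cauchy–Schwarz, Doob and Young inequalities. Enlarging $M$ as needed, we get

$$\mathbf EX^4\le C_T\nu^4\mathbf EU^M+C_T\nu^2\mathbf E(U^MX^2)\le C_T'\nu^4\mathbf EU^{2M}+\tfrac12\mathbf EX^4.$$

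Set $Y=X+C\nu U^{2q+1}$. On $\mathcal O$ we have $\sigma=T$, and (ii) follows.

For (i), take $h=0$. This adds at most $2\lambda(r)\|\xi\|^2dt$ to the differential inequality. Apply the same argument to $e^{-2\lambda(r)t}\|\xi\|^2$. ∎

We now prove Theorem 2(a),(b), first for the Galerkin systems, uniformly in $N$. Let $g\in\mathcal G$.

**Convergence without a rate.** Let $\pi(r)$ bound the right side of (14) at the times considered; it tends to zero as $r\to\infty$. Apply Lemma 10(i) starting at time $t_0$. For $t\le T$,

$$|\mathbf Eg(u(t_0+t))-\mathbf E\hat P_tg(u(t_0))|\le(T+1)\pi(r)+C_{T,r}\nu.$$

Proposition 9(a) gives

$$|\mathbf E\hat P_Tg(u(t_0))-\mu_N^0(g)|\le\pi(r_1)+C_{r_1}\eta(T).$$

Choose $r_1$, $T$, $r$ large in this order, and then $\nu$ small. Both right sides become arbitrarily small.

The first bound, with $t_0=0$, handles $t\le T$. For $t\ge T$, the two bounds with $t_0=t-T$ show that $\mathbf Eg(u(t))$ is close to $\mu_N^0(g)$. So is $\hat P_tg(u_0)$, by Proposition 9(a). This proves convergence uniformly in time.

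**The rate.** Assume subcriticality and (N2). Apply Lemma 10(ii) on any interval $[t_0,t_0+T]$ with $T\le1$, taking $r=\nu^{-\alpha}$. By (14),

$$\mathbf P(U\ge1+z)\le C\exp(-cz^{2\delta_1})\qquad\text{for all }z\ge1.$$

Since $n\delta<\delta_1$, every moment of $\bar w=\exp(CU^{2n\delta})$ is bounded uniformly in $\nu,N,t_0$. For suitable $C$, we have $w(u)\le\bar w$ at every time of the interval at which $\|u\|\le r$. Also $\Psi(U)\le C\bar w$ by (19). Lemma 10, Chebyshev's inequality and (14) give

$$\mathbf EY^4\le C\nu^4,\qquad\mathbf P(\mathcal O^c)\le C\nu^4,\qquad\mathbf E\int\|h\|_0^2dt\le C\nu^2. \tag{21}$$

Put $g_\tau=\hat P_\tau g-\mu_N^0(g)$, so that $|g_\tau|\le1$. On $\mathcal O$, Proposition 9(b) gives, at the end of the interval,

$$|g_\tau(u)-g_\tau(\tilde v)|\le Ce^{-c\tau}\bar w^2Y,\qquad|g_\tau(\tilde v)|\le Ce^{-c\tau}\bar w.$$

Let $\hat v$ be the uncontrolled solution of (4) started from $u(t_0)$. Using (17) on the event $\|u(t_0)\|<r$, we find

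$$\mathbf Eg_\tau(\tilde v)^2+\mathbf Eg_\tau(\hat v)^2\le C(e^{-2c\tau}+\nu^4).$$

Combining these bounds with (7) and (21) yields

$$|\mathbf Eg_\tau(u(t_0+T))-\mathbf Eg_{\tau+T}(u(t_0))|\le C(\nu e^{-c\tau}+\nu^3). \tag{22}$$

Let $t_*=\min(t,1/\nu)$. Telescope (22) backwards from $t$ to $t-t_*$, using steps of length one except possibly the last. There are at most $1+1/\nu$ steps, so

$$|\mathbf Eg_0(u(t))-\mathbf Eg_{t_*}(u(t-t_*))|\le C\nu.$$

For $t\le1/\nu$, this is the desired bound $|\mathbf Eg(u(t))-\hat P_tg(u_0)|\le C\nu$. For $t>1/\nu$, Proposition 9(b) and (14) show that $\mathbf Eg_{t_*}(u(t-t_*))$ and $g_t(u_0)$ are both $O(e^{-c/\nu}+\nu^4)$. The desired bound follows again, as does $|\mathbf Eg(u(t))-\mu_N^0(g)|\le C\nu$.

**Removing the cutoff.** The cost $\min(1,\|x-x'\|)$ is lower semicontinuous on $H^{-1}\times H^{-1}$. Taking limits of couplings shows that $\mathsf d$ is lower semicontinuous under weak convergence on $H^{-1}$. The claims about $\operatorname{Err}$ follow.

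**Stationary laws.** For large $t$, the bounds on $|\mathbf Eg(u(t))-\mu_N^0(g)|$ used (14) only on $[t-T,t]$ or on $[t-1/\nu,t]$. As $t\to\infty$, the prefactor in (14) on those intervals is eventually bounded independently of $u_0$. Hence

$$\limsup_{t\to\infty}\ \sup_N\ \mathsf d(\operatorname{Law}u_N(t),\mu_N^0)\le\varepsilon_\nu\qquad\text{for every }u_0,$$

where $\varepsilon_\nu\to0$ does not depend on $u_0$, and $\varepsilon_\nu=C\nu$ in case (b). The same bound, with $\mu^0$, passes to global solutions of (1).

Integrate in $u_0$ against a stationary measure of the Galerkin system or of (1). Convexity of $\mathsf d$ and bounded convergence show that this measure is within $\varepsilon_\nu$ of $\mu_N^0$ or $\mu^0$, respectively. Since $\mu_N^0\to\mu^0$, this proves Theorem 2(a),(b). ∎

**Corollary 11.** *Under the hypotheses of Theorem 2(b), let $\zeta$ be the lifespan of the $H^s$-solution of (1). For small $\nu$,*
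$$\mathbf P(\zeta\le T)\le C_{r_0}(1+T)\exp(-c\nu^{-2\alpha\delta_1}).$$
*Define the path $(S_{-t/\nu}u(t))_{t\le T}$ to be zero on $\{\zeta\le T\}$. Its law is within $C_{T,r_0}\nu$ of that of $v$, in the analogue of $\mathsf d$ on $C([0,T];H^s)$.*

*Proof.* The first claim follows from (14) with $r=\nu^{-\alpha}$ and Fatou's lemma. The bounds (21) hold on $[0,T]$ with constants depending on $T$. Apply Lemma 10(ii) and (7) to 1-Lipschitz path functionals with values in $[0,1]$, and let $N\to\infty$. ∎

## 7. The lower bound

We prove Theorem 2(c), now working on the full space $H^s$. For a $C^1$ function $\psi$ with polynomially bounded derivative, put

$$I(\psi)=\int D\psi[F-R]\,d\mu^0,\qquad\bar\psi=\frac1{2\pi}\int_0^{2\pi}\psi\circ S_\theta\,d\theta.$$

The measure $\mu^0$ is $S_\theta$-invariant, $R$ commutes with $S_\theta$, and $R$ is the average of $F_\theta$. Therefore

$$\int D\psi[R]\,d\mu^0=\int D\bar\psi[R]\,d\mu^0,\qquad\text{and}\qquad I(\psi)=0\ \text{ if }\psi=\bar\psi. \tag{23}$$

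**Step 1: a function with $I>0$.** Let $\psi_0(u)=\langle\nabla u,\nabla F(u)\rangle_0$. This is a continuous polynomial on $H^s$, and $\bar\psi_0=0$ by (3).

The flow of $F$ is $u^\tau=e^{-i\rho\tau|u|^{2q}}u$. Along this flow, $\psi_0$ is the derivative of

$$\tfrac12\|\nabla u^\tau\|_0^2=\tfrac12\big\|\nabla u-i\rho\tau u\nabla|u|^{2q}\big\|_0^2.$$

Differentiating twice and using (23) gives

$$I(\psi_0)=\rho^2\int\big\|u\nabla|u|^{2q}\big\|_0^2\ \mu^0(du).$$

Suppose this vanishes. Then $|u|$ is constant in $x$ for $\mu^0$-almost every $u$. The stationary solution of (2) therefore satisfies $\int|v(t,x)|^2\cos x_1\,dx=0$ for all $t$, almost surely.

The quadratic variation of this process is $\int\sum_kb_k^2|(2v\cos x_1)_k|^2dt$. Since $b_0\ne0$, we get $v_e+v_{-e}\equiv0$, where $e=(1,0,\dots,0)$. But $v_e+v_{-e}$ has a nonzero martingale part, because $b_e\neq0$. This contradiction shows that $I(\psi_0)>0$.

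**Step 2: a cutoff with a favourable sign.** Define

$$\psi(u)=\chi_0(\|u\|^2/r^2)\big(\psi_0(\Pi_{N_1}u)+D_r\big),\qquad D_r=\sup_{\|u\|\le2r}|\psi_0(u)|.$$

By (23), the term containing $D_r$ contributes nothing to $I(\psi)$. Since $\mu^0$ has all moments, dominated convergence lets us fix $r$ and $N_1$ so large that $I(\psi)>0$.

The function

$$g=L^S\psi=\chi_0(\|u\|^2/r^2)\,D\psi_0(\Pi_{N_1}u)[i\Delta\Pi_{N_1}u]$$

is bounded and Lipschitz on $H^s$. By invariance, $\mu^0(g)=0$.

Each of $L^0\psi$ and $L^1\psi$ is a bounded continuous function plus

$$-2r^{-2}\chi_0'(\|u\|^2/r^2)\big(\psi_0(\Pi_{N_1}u)+D_r\big)\langle Au,u\rangle_s.$$

With the convention $0\cdot\infty=0$, this term is nonnegative and lower semicontinuous. Thus $L^0\psi$ and $L^1\psi$ are lower semicontinuous and bounded below.

**Step 3: stationarity.** Itô's formula for $\|u\|^2$ holds for solutions of (1) or (2) that are continuous in $H^s$. To see this, apply it to $\|\Pi_Nu\|^2$ and use monotone convergence in the damping term. It therefore holds for $\psi$, whose derivative is bounded.

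For stationary solutions we obtain $\mu^0(L^0\psi)=0$ and $\mu^\nu(L^\nu\psi)=0$. In particular, $\mu^0(L^1\psi)=I(\psi)$, and

$$-\mu^\nu(g)\ge\nu\,\mu^\nu(L^1\psi). \tag{24}$$

Inequality (24) also holds for limits of Galerkin stationary measures. On $\Pi_NH^s$ with $N\ge N_1$, the Galerkin generator applied to $\psi$ differs from $\nu^{-1}g+L^1\psi$ by $O\big(\sum_{|k|>N}(1+|k|^2)^sb_k^2\big)$. Lower semicontinuity then gives (24) in the limit.

By Theorem 2(a), $\mu^\nu\to\mu^0$ weakly on $H^s$, for any choice of stationary laws. Using lower semicontinuity once more,

$$\liminf_{\nu\to0}\frac{\mu^0(g)-\mu^\nu(g)}\nu\ge\mu^0(L^1\psi)=I(\psi)>0.$$

Since $g$ is a fixed bounded Lipschitz function, this proves Theorem 2(c). ∎

**Remark.** When (1) is globally well posed in $H^s$, the rate for $\operatorname{Err}$ is optimal as well. By (15), the time averages of $\operatorname{Law}u(t)$ are tight in $H^s$. Their limit points are stationary and, by Theorem 1, lie within $\operatorname{Err}(\nu,r_0)$ of $\mu^0$. Theorem 2(c) then gives $\operatorname{Err}(\nu,r_0)\ge c\nu$ for small $\nu$.
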